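\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Maximal interval of equivalence]{The maximal interval of equivalence of Green functions of second-order linear elliptic operators}
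\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\geq0$ be a $G$-bounded perturbation of a subcritical operator $P$. We disprove, in every dimension $N\geq2$, the conjecture that $P$ and $P-\lambda W$ have equivalent Green functions for all $\lambda$ below the generalized principal eigenvalue. We prove the conjecture for possibly nonsymmetric operators whose Green function is comparable, after normalization, to a quasimetric kernel. This condition is also necessary for periodic operators on $\R^N$ and for shifted Laplacians on symmetric spaces of noncompact type. Finally, we construct a semismall perturbation which is not $G$-bounded.

\vspace{.2cm}
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35B09; Secondary 31C35, 35J08, 35J10.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-int}

Throughout, $M$ is a connected noncompact Riemannian manifold of dimension $N$, smooth but not necessarily complete. It carries a measure $\mathrm{d}m$ whose density with respect to the volume is locally bounded away from $0$ and $\infty$. The operators under study are
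\begin{equation}\label{operator}
Pu=-\Div\big[A(x)\nabla u+u\tilde b(x)\big]+b(x)\cdot\nabla u+c(x)u,
\end{equation}
where $-\Div$ is adjoint to $\nabla$ with respect to $\mathrm{d}m$. The coefficients are real and measurable, and $A$ is symmetric, locally bounded and locally uniformly positive definite. Moreover, $b,\tilde b\in L^p_\loc$ and $c\in L^{p/2}_\loc$ with $p>\max\{N,2\}$. The formal adjoint of $P$ in $L^2(M,\mathrm{d}m)$ is $P^\star$, and $P$ is called \emph{symmetric} when $b=\tilde b$. Solutions and supersolutions are weak ones.

A \emph{potential} is a real function in $L^q_\loc(M)$ with $q>\max\{N/2,1\}$. We write $P\geq0$ if $Pu=0$ has a positive solution in $M$. The \emph{generalized principal eigenvalue} associated with a potential $W\gneqq0$ is
$$\lambda_0=\lambda_0(P,W,M):=\sup\{\lambda\in\R\mid P-\lambda W\geq0\}.$$

If $P$ has a positive minimal Green function $G$, then so does $P-\lambda W$ for every $\lambda<\lambda_0$. Comparing these Green functions is a basic question of criticality theory; see \cite{Mu,P88,P89,P90,P99} and the survey \cite{P07}. When $W$ satisfies the integrated $3G$-inequality, they are comparable for small $\lambda$. A conjecture going back to Pinchover \cite{P90} predicts that they remain comparable for all $\lambda<\lambda_0$. Ganguly and Pinchover \cite{GP} proved this when $P$ is symmetric and $G$ is a quasimetric kernel, and left the general case open.

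We determine what happens when each of these two hypotheses is dropped. Without the quasimetric hypothesis the conjecture is false, already for $-\Delta+1$ on $\R^N$, $N\geq2$, and for the Laplacian on a bounded domain of $\R^3$. On the other hand, the symmetry of $P$ is not needed, and neither is the sign condition on the potential.

The paper is arranged as follows. Section~\ref{sec-pre} collects the tools we use, and Section~\ref{sec-AO} formulates the problems and our answers. The conjecture is disproved in Section~\ref{sec-fail}, and the theorem of \cite{GP} is extended to nonsymmetric operators in Section~\ref{sec-pos}. In Section~\ref{sec-gap} we compute the interval of equivalence in an explicit example and treat semismall perturbations. In Section~\ref{sec-app} we decide exactly which periodic operators, and which shifted Laplacians on symmetric spaces, satisfy the conjecture.

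\section{Preliminaries}\label{sec-pre}

The operator $P$ is \emph{subcritical} if it has a positive minimal Green function $G=G_P^M$, and \emph{critical} if $P\geq0$ but $P$ is not subcritical. A critical operator has a positive solution which is unique up to a constant factor, its \emph{ground state}. From now on $P$ is subcritical, and we use the following notation.

\begin{itemize}
\item $f\asymp g$ means that $f/g$ lies between two positive constants. Green functions are always compared on the whole set $\{x\neq y\}$, and are \emph{equivalent} if they are comparable there.
\item $Gf(x):=\int_MG(x,y)f(y)\dd m(y)$, and $\cG_Wf:=G(Wf)$.
\item For a potential $V$ we let $S:=\{t\mid P-tV\geq0\}$,
$$S_+:=\{t\mid P-tV\text{ is subcritical}\},\qquad E_+:=\{t\in S_+\mid G^M_{P-tV}\asymp G\}.$$
\item For a potential $W\geq0$, the iterated kernels are $G^{(0)}:=G$ and
$$G^{(n)}(x,y):=\int_MG^{(n-1)}(x,z)W(z)G(z,y)\dd m(z).$$
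We put $C_n=C_n(W):=\sup_{x\neq y}G^{(n)}(x,y)/G(x,y)$.
\end{itemize}

\begin{definition}[\cite{Mu,P89}]
Fix $x_0\in M$ and an exhaustion $\{M_j\}$ of $M$ by smooth relatively compact domains. Write $M_j^*:=M\setminus\overline{M_j}$ and
$$I_D(x,y):=\int_D\frac{G(x,z)|V(z)|G(z,y)}{G(x,y)}\dd m(z).$$
The potential $V$ is a \emph{$G$-bounded} perturbation of $P$ if $I_M$ is bounded, and \emph{$G$-semibounded} if $I_M(x_0,\cdot)$ is bounded. It is \emph{small} if $\sup_{x,y\in M_j^*}I_{M_j^*}(x,y)\to0$, and \emph{semismall} if $\sup_{y\in M_j^*}I_{M_j^*}(x_0,y)\to0$, as $j\to\infty$.
\end{definition}

The following facts are standard. See \cite{Mu,P88,P89,P90}, \cite[Lemma~3.1]{P99}, and the accounts in \cite[Sections~2 and~4]{GP} and \cite[Sections~2 and~3]{P07}.

\begin{proposition}\label{known}
Let $V$ and $W\gneqq0$ be potentials, and let $\lambda_0=\lambda_0(P,W,M)$.
\begin{enumerate}
\item $P-V\geq0$ if and only if $(P-V)u=0$ has a positive supersolution. The set of such $V$ is convex. Moreover, $\lambda_0<\infty$, and $P-\lambda W$ is subcritical for $\lambda<\lambda_0$.
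\item If $V$ is $G$-bounded, then $E_+$ contains a neighborhood of $0$.
\item If $W$ is $G$-bounded, then $E_+=(-\infty,\lambda_E)$ for some number $\lambda_E\in(0,\lambda_0]$. Otherwise $E_+=\{0\}$.
\item If $0<\lambda<\lambda_0$, then $G^M_{P-\lambda W}=\sum_{n\geq0}\lambda^nG^{(n)}$, and every positive solution of $(P-\lambda W)u=0$ satisfies $\lambda\cG_Wu\leq u$.
\item A small perturbation is semismall and $G$-bounded, and satisfies $E_+=S_+$.
\item If $W$ has compact support, then $W$ is $G$-bounded, $P-\lambda_0W$ is critical, and its ground state satisfies $\phi=\lambda_0\cG_W\phi$.
\end{enumerate}
\end{proposition}

The endpoint $\lambda_E$ is the reciprocal of a spectral radius.

\begin{lemma}\label{lem-rho}
If $W\gneqq0$ is $G$-bounded, then $\rho:=\lim_{n\to\infty}C_n^{1/n}$ exists, and $\lambda_E=1/\rho$.
\end{lemma}

\begin{proof}
For $l\geq1$ we have $G^{(n+l)}(x,y)=\int G^{(n)}(x,z)W(z)G^{(l-1)}(z,y)\dd m(z)$. Hence $C_{n+l}\leq C_nC_l$, and the limit exists. If $0<\lambda<\lambda_E$, then $\lambda^nG^{(n)}\leq G^M_{P-\lambda W}\leq CG$ for all $n$, so $\lambda\rho\leq1$.

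Conversely, let $\lambda>0$ and $\lambda\rho<1$. Then $\sum\lambda^nG^{(n)}\leq CG$. Integrating this kernel against a test function $f\gneqq0$ gives a positive supersolution of $(P-\lambda W)u=0$. It follows that $1/\rho\leq\lambda_0$. Now Proposition~\ref{known}(4) shows that $G\leq G^M_{P-\lambda W}\leq CG$ for $0<\lambda<1/\rho$.
\end{proof}

By a \emph{quasimetric} we mean a symmetric measurable function $d:M\times M\to[0,\infty)$ such that $d(x,y)\leq C(d(x,z)+d(z,y))$ for all $x,y,z$. Its reciprocal is called a \emph{quasimetric kernel}. Every quasimetric satisfies the Ptolemy inequality \cite[Lemma~2.2]{FNV}
\begin{equation}\label{ptolemy}
d(x,y)\,d(z,o)\leq4C^2\big(d(x,z)\,d(y,o)+d(z,y)\,d(x,o)\big).
\end{equation}
We shall need the upper bound of Frazier, Nazarov and Verbitsky.

\begin{theorem}[{\cite[Theorem~1.1]{FNV}}]\label{FNV}
Let $\omega$ be a $\sigma$-finite measure on $M$, and let $H$ be a quasimetric kernel. Put $H_1:=H$ and $H_{j+1}(x,y):=\int H_j(x,z)H(z,y)\dd\omega(z)$. If the integral operator with kernel $H$ has norm less than $1$ on $L^2(\omega)$, then there is a constant $C$ such that
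$$\sum_{j\geq1}H_j(x,y)\leq H(x,y)\exp\big(CH_2(x,y)/H(x,y)\big)\qquad\forall x,y\in M.$$
\end{theorem}

\section{Aims and objectives}\label{sec-AO}

\subsection{The conjecture}
It is known that $E_+$ can differ from $S_+$ for $G$-bounded perturbations of one sign; see \cite[Example~8.6]{P99} and \cite[Remarks~3.7]{P07}. The question is whether anything besides the endpoint $\lambda_0$ can be lost. It originates in \cite[Conjecture~3.7]{P90}, is formulated in \cite[Problem~3.1]{GP}, and is recorded as open in \cite[Remark~4.6]{GP}.

\begin{problem}\label{pb1}
Does every $G$-bounded perturbation $W\gneqq0$ satisfy $E_+=S_+\setminus\{\lambda_0\}$, that is, $\lambda_E=\lambda_0$?
\end{problem}

If the answer is affirmative for a given $P$, we say that $P$ has the \emph{full interval property}. Theorem~\ref{thm-fail} shows that this property fails whenever, along the orbit of a symmetry of $P$, the Green function decays like an exponential times a negative power. This gives counterexamples in every dimension $N\geq2$, whereas for $N=1$ the property always holds (Example~\ref{ex-1d}). By Theorem~\ref{thm-gap}, the ratio $\lambda_0/\lambda_E$ can take any value greater than $1$.

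\subsection{Nonsymmetric operators}
The main theorem of Ganguly and Pinchover is the following consequence of Theorem~\ref{FNV}.

\begin{theorem}[{\cite[Theorem~4.3]{GP}}]\label{thm-GP}
If $P$ is symmetric and $G$ is a quasimetric kernel, then $E_+=(-\infty,\lambda_0)$ for every $G$-semibounded $W\gneqq0$.
\end{theorem}

Symmetry enters through the Schur test, which bounds the norm of $\cG_W$ on $L^2(W\mathrm{d}m)$ by $1/\lambda_0$. For nonsymmetric operators this bound is not available.

\begin{problem}
Is there a version of Theorem~\ref{thm-GP} for nonsymmetric operators and for potentials that change sign?
\end{problem}

Theorem~\ref{thm-pos} provides one. In Section~\ref{sec-app} we show that its hypothesis is equivalent to the full interval property for two large classes of operators.

\subsection{Semismall perturbations}
In Theorem~\ref{thm-GP} the potential is only assumed to be $G$-semibounded, because for quasimetric kernels this implies $G$-boundedness. The survey \cite[Remarks~3.7]{P07} points out that no example separating these notions was known.

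\begin{problem}\label{pb3}
Is every $G$-semibounded perturbation $G$-bounded? Is every semismall perturbation small?
\end{problem}

Theorem~\ref{thm-ss} answers both questions in the negative. It also shows that the answer to Problem~\ref{pb1} remains negative if $W$ is required to be semismall as well as $G$-bounded.

\section{Loss of equivalence below the principal eigenvalue}\label{sec-fail}

The aim of this section is the following theorem, in which $P$ need not be symmetric.

\begin{theorem}\label{thm-fail}
Let $P$ be subcritical in $M$, and let $\tau$ be an isometry of $M$ which preserves $\mathrm{d}m$ and commutes with $P$. Suppose that for some $p\in M$ the points $p_n:=\tau^np$ are distinct, and
\begin{equation}\label{decay}
G(p,p_n)\asymp g(n):=\e^{-\sigma n-\gamma|n|}\,|n|^{-\alpha}\qquad n\in\Z\setminus\{0\},
\end{equation}
where $\alpha>0$, $\gamma>0$ and $\sigma\in\R$. Then there is a smooth bounded potential $W\gneqq0$ which is a $G$-bounded perturbation of $P$ and satisfies $\lambda_E<\lambda_0$.
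\end{theorem}

The potential consists of identical wells placed along the orbit, at mutual distances of order at least $L$. The interaction between the wells changes $\lambda_0$ by an amount exponentially small in $L$. It changes $\lambda_E$ by at least a multiple of $L^{-\alpha}$, because the exponential factors cancel in $G^{(n)}/G$. Power corrections to exponential decay play a similar role in renewal theory \cite{CNW} and in the study of correlation lengths \cite{AIOV}. To make $W$ a $G$-bounded perturbation for every $\alpha>0$, we place the wells on a Cantor set of integers.

We first note that $G$-boundedness can be tested near the support of the potential.

\begin{lemma}\label{lem-dom}
Let $F\subset M$ be a finite union of disjoint compact smooth balls, and let $W\geq0$ be bounded and supported in the interior of $F$. If $G^{(1)}(x,y)\leq CG(x,y)$ for all distinct $x,y\in F$, then the same inequality holds for all distinct $x,y\in M$.
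\end{lemma}

\begin{proof}
Fix $y\in F$. The function $G^{(1)}(\cdot,y)$ is the increasing limit of the functions
$$u_j:=\int_{M_j}G_P^{M_j}(\cdot,z)W(z)G(z,y)\dd m(z).$$
For large $j$, the function $u_j$ solves $Pu=0$ in $M_j\setminus F$, vanishes on $\partial M_j$, and is continuous near $\partial F$. On $\partial F$ it is dominated by the positive $P$-superharmonic function $CG(\cdot,y)$. The generalized maximum principle gives $u_j\leq CG(\cdot,y)$ in $M_j\setminus F$. So the inequality holds on $M\times F$. Now fix any $x\in M$, and repeat the argument for $P^\star$ in the variable $y$.
\end{proof}

\begin{lemma}\label{lem-cantor}
Let $\beta\geq3$ be an integer with $\beta^\alpha>2$. For $n=\sum_s\epsilon_s2^s\geq0$, where $\epsilon_s\in\{0,1\}$, put $t_n:=\sum_s\epsilon_s\beta^s$. Then $\{t_n\}$ is strictly increasing,
\begin{equation}\label{cantor}
\sup_n\sum_{l\neq n}|t_l-t_n|^{-\alpha}<\infty,\qquad\text{and}\qquad\prod_{n=1}^k(t_n-t_{n-1})\leq\beta^k\quad\forall k\geq1.
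\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and $s\geq0$. There are $2^s$ integers $l$ for which the highest binary digit distinguishing $l$ from $n$ is in position $s$. For these, $|t_l-t_n|\geq\beta^s-\sum_{i<s}\beta^i\geq\beta^s/2$. So the sum in \eqref{cantor} is at most $2^\alpha\sum_s(2\beta^{-\alpha})^s$.

Let $2^{s(n)}$ be the largest power of $2$ dividing $n\geq1$. Then
$$t_n-t_{n-1}=\beta^{s(n)}-\sum_{i<s(n)}\beta^i\in(0,\beta^{s(n)}].$$
Finally, $\sum_{n=1}^ks(n)=\sum_{i\geq1}\lfloor k/2^i\rfloor\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fail}]
The Green function is $\tau$-invariant, so $G(p_i,p_j)\asymp g(j-i)$ for $i\neq j$. In particular, $G(p,p_n)G(p_n,p)\to0$ as $|n|\to\infty$. Since $G$ is bounded below on compact sets, $p_n$ leaves every compact set. Hence for small $r>0$ the balls $B(p_n,2r)$ are smooth, relatively compact and pairwise disjoint. The balls $B_n:=B(p_n,r)$ then form a locally finite family. The Harnack inequalities for $P$ and $P^\star$, whose constants do not depend on the ball, give
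\begin{equation}\label{harnack}
G(x,y)\asymp g(j-i)\qquad x\in\overline{B_i},\ y\in\overline{B_j},\ i\neq j.
\end{equation}

Choose $0\lneqq w\in C_0^\infty(B_0)$, normalized so that $\lambda_0(P,w,M)=1$, and let $\phi$ be the ground state of $P-w$. Put $w_j:=w\circ\tau^{-j}$ and $\phi_j:=\phi\circ\tau^{-j}$. By Proposition~\ref{known}(6), $\phi_j=G(w_j\phi_j)$. Since $\phi_i\asymp1$ in $B_i$, uniformly in $i$, \eqref{harnack} yields a constant $a\geq1$ with
\begin{equation}\label{wells}
a^{-1}g(j-i)\,\phi_i\leq\phi_j\leq a\,g(j-i)\,\phi_i\qquad\text{in }B_i,\quad i\neq j.
\end{equation}
Let $\beta$ and $t_n$ be as in Lemma~\ref{lem-cantor}. For an integer $L\geq1$, to be chosen at the end, set
$$j_n:=Lt_n,\qquad\Lambda:=\{j_n\mid n\geq0\},\qquad W:=\sum_{j\in\Lambda}w_j.$$
The constants $a$ and $\beta$ do not depend on $L$.

\medskip
\emph{Step 1: $W$ is $G$-bounded.} Let $x\in\overline{B_i}$ and $y\in\overline{B_k}$, where $i,k\in\Lambda$ and $x\neq y$. Put
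$$J_j:=\int G(x,z)w_j(z)G(z,y)\dd m(z).$$
The terms $J_i$ and $J_k$ are at most $C_1(w)G(x,y)$. For the remaining $j$, \eqref{harnack} gives $J_j\leq Cg(j-i)g(k-j)$. If $i\neq k$, the triangle inequality shows that
$$\frac{g(j-i)g(k-j)}{g(k-i)}\leq\frac{|k-i|^\alpha}{|j-i|^\alpha|k-j|^\alpha}\leq2^\alpha\big(|j-i|^{-\alpha}+|k-j|^{-\alpha}\big).$$
If $i=k$, then $g(j-i)g(i-j)\leq|j-i|^{-\alpha}$, and $G(x,y)$ is bounded below independently of $i$. In both cases \eqref{cantor} gives $\sum_{j\in\Lambda}J_j\leq CG(x,y)$, with $C$ independent of $i,k,x,y$. Apply Lemma~\ref{lem-dom} to the finite partial sums of $W$. By monotone convergence, $G^{(1)}\leq CG$ everywhere off the diagonal.

\medskip
\emph{Step 2: a lower bound for $\lambda_0$.} Let $U:=\sum_{j\in\Lambda}\e^{\sigma j}\phi_j$. Since $\Lambda\subset L\Z$, \eqref{wells} implies for $i\in\Lambda$ that
$$U\leq(1+\varepsilon_L)\,\e^{\sigma i}\phi_i\quad\text{in }B_i,\qquad\text{where }\varepsilon_L:=\frac{2a}{\e^{\gamma L}-1}.$$
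In any relatively compact domain, all but finitely many $\phi_j$ solve $Pu=0$. So the series converges locally uniformly by the Harnack inequality, and
$$PU=\sum_{j\in\Lambda}\e^{\sigma j}w_j\phi_j\geq(1+\varepsilon_L)^{-1}WU.$$
Therefore
\begin{equation}\label{lambda0}
1/\lambda_0\leq1+\varepsilon_L.
\end{equation}

\medskip
\emph{Step 3: an upper bound for $\lambda_E$.} Let $0<\lambda<\lambda_E$, so that $G^M_{P-\lambda W}\leq C_\lambda G$. Since $W\geq w$, we have $\lambda<\lambda_0\leq1$. Fix $k\geq1$, and define
$$v:=\int_MG^M_{P-\lambda W}(\cdot,y)\,w_{j_k}(y)\phi_{j_k}(y)\dd m(y).$$
By Proposition~\ref{known}(4),
$$v=\phi_{j_k}+\lambda G(Wv),\qquad\phi_{j_k}\leq v\leq C_\lambda\phi_{j_k}.$$
The numbers $\mu_n:=\inf_{B_{j_n}}v/\phi_{j_n}$ are finite and positive. They satisfy $\mu_k\geq1$ and, by \eqref{wells}, $\mu_0\leq C_\lambda a\,g(j_k)$.

For $1\leq n\leq k$ we keep only the wells $j_{n-1}$ and $j_n$ in $G(Wv)$, and obtain
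$$v\geq\lambda\mu_{n-1}\phi_{j_{n-1}}+\lambda\mu_n\phi_{j_n}.$$
Divide by $\phi_{j_{n-1}}$, take the infimum over $B_{j_{n-1}}$, and use \eqref{wells}. This gives
$$(1-\lambda)\mu_{n-1}\geq\lambda a^{-1}g(j_n-j_{n-1})\,\mu_n.$$
We multiply these $k$ inequalities. The exponential factors of $g$ cancel, and \eqref{cantor} yields
$$\Big(\frac{\lambda}{a(1-\lambda)}\Big)^k\leq C_\lambda a\,j_k^{-\alpha}\prod_{n=1}^k(j_n-j_{n-1})^\alpha\leq C_\lambda a\,(\beta L)^{\alpha k}.$$
Take $k$-th roots, let $k\to\infty$, and then let $\lambda\to\lambda_E$. We arrive at
\begin{equation}\label{lambdaE}
1/\lambda_E\geq1+a^{-1}(\beta L)^{-\alpha}.
\end{equation}

For large $L$ we have $\varepsilon_L<a^{-1}(\beta L)^{-\alpha}$. Then \eqref{lambda0} and \eqref{lambdaE} show that $\lambda_E<\lambda_0$.
\end{proof}

\begin{example}\label{ex-yukawa}
For $P=-\Delta+1$ on $\R^N$ we have $G(0,ne_1)\asymp\e^{-|n|}|n|^{-(N-1)/2}$. So Problem~\ref{pb1} has a negative answer for this operator in every dimension $N\geq2$.
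\end{example}

\begin{example}
Let $P=-\Delta$ on the slab $M=\R^{N-1}\times(\pi,2\pi)$, where $N\geq3$, and let $p=(0,3\pi/2)$. Separation of variables gives
$$G(p,p+ne_1)=\frac2\pi\sum_{k\geq1\text{ odd}}G^{\R^{N-1}}_{-\Delta+k^2}(0,ne_1)\asymp\e^{-|n|}|n|^{-(N-2)/2}.$$
Thus the full interval property fails for the Laplacian on a convex domain.

The inversion $x^*=x/|x|^2$ maps $M$ onto the bounded domain between two internally tangent spheres. Put $W^*(x^*):=|x|^4W(x)$. The Kelvin transform multiplies the Green functions of all the operators $-\Delta-\lambda W$ by the same factor $(|x||y|)^{N-2}$. Hence the property fails on this bounded domain too.
\end{example}

\section{The maximal interval for nonsymmetric operators}\label{sec-pos}

\begin{definition}
A subcritical operator $P$ \emph{satisfies condition} (Q) if there are a quasimetric $d$, measurable functions $h_1,h_2:M\to(0,\infty)$, and a constant $\kappa\geq1$ such that
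\begin{equation}\label{Q}
\frac{\kappa^{-1}}{d(x,y)}\leq\frac{G(x,y)}{h_1(x)h_2(y)}\leq\frac{\kappa}{d(x,y)}\qquad\forall x\neq y.\tag{Q}
\end{equation}
\end{definition}

\begin{remark}
Kernels of this form were considered by Kalton and Verbitsky \cite[Section~7]{KV}. For symmetric $P$ and $h_1=h_2$ they are the quasimetrically modifiable kernels of \cite{FNV}; see also Hansen \cite{Ha}. In that case, and for $V\geq0$, the next theorem follows from \cite{FNV} as in \cite{GP}. The main point below is that $P$ may be nonsymmetric. Note that (Q) does not require $G(x,y)\asymp G(y,x)$.
\end{remark}

\begin{theorem}\label{thm-pos}
Let $P$ be a subcritical operator of the form \eqref{operator} which satisfies {\rm(Q)}, and let $V$ be a $G$-semibounded potential of arbitrary sign. Then $V$ is $G$-bounded, and
$$E_+=\Int S.$$
In particular, if $V\gneqq0$, then $E_+=(-\infty,\lambda_0)=S_+\setminus\{\lambda_0\}$.
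\end{theorem}

We prepare the proof with two lemmas, in which (Q) holds and $W\gneqq0$ is $G$-bounded. Put
$$\mathrm{d}\omega:=h_1h_2W\dd m,\qquad K_n(x,y):=\frac{G^{(n-1)}(x,y)}{h_1(x)h_2(y)}\quad(n\geq1).$$
Let $T$ and $T_0$ be the integral operators with kernels $K_1$ and $1/d$ with respect to $\omega$. Then $T^n$ has kernel $K_n$, and $K_n\leq C_{n-1}K_1$. We write $\|\cdot\|$ for the operator norm on $L^2(\omega)$.

The first lemma bounds $\|T^n\|$ by a geometric mean of $\lambda_0^{-n}$ and $C_{n-1}$. The second bounds $\rho^n$ by $\|T^n\|$. Closing an estimate between two spectral radii in this way is reminiscent of Hulanicki's argument for groups of polynomial growth \cite{Hu}.

\begin{lemma}\label{lem-schur}
The operator $T_0$ is bounded on $L^2(\omega)$, and for $0<\mu<\lambda_0$ and $n\geq1$,
$$\|T^n\|^2\leq\kappa^2C_{n-1}\,\mu^{-n-1}.$$
\end{lemma}

\begin{proof}
Let $u$ be a positive solution of $(P-\mu W)u=0$, and let $v:=u/h_1$. By Proposition~\ref{known}(4), $Tv\leq v/\mu$. Hence $T_0v\leq\kappa v/\mu$, and $T_0$ is bounded by the Schur test.

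We also have $T^nv\leq\mu^{-n}v$. For the transposed kernel, (Q) gives $K_n(x,y)\leq\kappa^2C_{n-1}K_1(y,x)$, and therefore
$$\int K_n(x,y)v(x)\dd\omega(x)\leq\kappa^2C_{n-1}\,Tv(y)\leq\kappa^2C_{n-1}\,\mu^{-1}v(y).$$
A second application of the Schur test completes the proof.
\end{proof}

\begin{lemma}\label{lem-sym}
For every $n\geq1$ we have $\rho^n\leq4\|T^n\|$.
\end{lemma}

\begin{proof}
Fix $n$; the constants in this proof may depend on it. Consider the symmetric kernel
$$H(x,y):=\frac{K_n(x,y)+K_n(y,x)}{4\|T^n\|}+\frac1{4\|T_0\|\,d(x,y)},$$
where the first term is omitted on the diagonal. Since $K_n\leq\kappa C_{n-1}/d$, we have $H\asymp1/d$. So $H$ is a quasimetric kernel. The corresponding operator has norm at most $3/4$ on $L^2(\omega)$.

Off the diagonal, $H\asymp K_1$ and $K_2\leq C_1K_1$, so $H_2\leq CH$. Theorem~\ref{FNV} now gives $\sum_jH_j\leq CK_1$. On the other hand, $H_j\geq(4\|T^n\|)^{-j}K_{nj}$. Thus $C_{nj-1}\leq C(4\|T^n\|)^j$ for all $j\geq1$. Take $j$-th roots and let $j\to\infty$.
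\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
We obtain $G$-boundedness as in \cite[Lemma~7.1]{P99} and \cite[Remark~4.2]{GP}. By \eqref{ptolemy} with $o=x_0$, for distinct points $x,y,z,x_0$ we have
$$\frac{d(x,y)}{d(x,z)d(z,y)}\leq C\left(\frac{d(x_0,y)}{d(x_0,z)d(z,y)}+\frac{d(x_0,x)}{d(x_0,z)d(z,x)}\right).$$
Integrate in $z$ against $h_1h_2|V|\dd m$ and use (Q). This gives
$$I_M(x,y)\leq C\big(I_M(x_0,y)+I_M(x_0,x)\big).$$
Moreover, $I_M(x,x_0)\asymp I_M(x_0,x)$ by (Q). So $V$ is $G$-bounded.

Suppose next that $V=W\gneqq0$. For $0<\mu<\lambda_0$, Lemmas~\ref{lem-schur} and~\ref{lem-sym} give
$$\rho^{2n}\leq16\kappa^2C_{n-1}\,\mu^{-n-1}\qquad\forall n\geq1.$$
Taking $n$-th roots and letting $n\to\infty$, we get $\rho^2\leq\rho/\mu$. Hence $\rho\leq1/\lambda_0$, and $\lambda_E=\lambda_0$ by Lemma~\ref{lem-rho}.

Finally, let $V=V_+-V_-$ be arbitrary. If $t\in E_+$, then $V$ is a $G$-bounded perturbation of $P-tV$. By Proposition~\ref{known}(2), $E_+$ is therefore open, and so $E_+\subset\Int S$.

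Conversely, let $t\in\Int S$. Replacing $V$ by $-V$ if necessary, we may assume that $t>0$. By Proposition~\ref{known}(3), the operator $\tilde P:=P+tV_-$ satisfies $G^M_{\tilde P}\asymp G$. If $V_+=0$, we are done. Otherwise, $\tilde P$ satisfies (Q), and $V_+\gneqq0$ is a $G$-bounded perturbation of $\tilde P$. Choose $t'\in S$ with $t'>t$, and $\varepsilon>0$ with $P-\varepsilon V_+\geq0$. With $\theta:=t/t'$, convexity gives
$$\tilde P-\big(t+(1-\theta)\varepsilon\big)V_+=\theta(P-t'V)+(1-\theta)(P-\varepsilon V_+)\geq0.$$
Thus $t<\lambda_0(\tilde P,V_+,M)$. By the case already proved, $G^M_{P-tV}=G^M_{\tilde P-tV_+}\asymp G^M_{\tilde P}\asymp G$.
\end{proof}

\begin{example}\label{ex-1d}
Let $N=1$, so that $M$ is an interval. The Green function of any subcritical operator has the form
$$G(x,y)=u_-(\min\{x,y\})\,u_+(\max\{x,y\})\,\chi(y).$$
Here $u_\pm$ are positive solutions, $f:=u_+/u_-$ is decreasing, and $\chi>0$ is determined by the Wronskian. So (Q) holds with $h_1=u_+$, $h_2=u_+\chi$ and $d(x,y)=\max\{f(x),f(y)\}$. Together with Example~\ref{ex-yukawa}, this shows that the conjecture is true in dimension $N$ if and only if $N=1$.
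\end{example}

\section{The size of the gap and semismall perturbations}\label{sec-gap}

In this section $P=-\Delta+1$ and $M=\R^N$. For $N\geq4$ we write $x=(s,\xi)\in\R^{N-3}\times\R^3$. The difference $\lambda_0-\lambda_E$ produced in Section~\ref{sec-fail} is small. The following example shows that it can be arbitrarily large.

\begin{theorem}\label{thm-gap}
Let $N\geq4$ and $R>0$, and let $W(s,\xi):=R^{-2}\one_{\{|\xi|<R\}}$. Then $W$ is a $G$-bounded perturbation of $P$, and
$$\lambda_E=\frac{\pi^2}4,\qquad\lambda_0=k^2+R^2,$$
where $k\in(\pi/2,\pi)$ solves $k\cot k=-R$. Consequently, $\lambda_0/\lambda_E$ takes every value in $(1,\infty)$ as $R$ varies.
\end{theorem}

\begin{theorem}\label{thm-ss}
\begin{enumerate}
\item Let $N\geq4$ and $R\geq1$. There is a bounded potential $W\gneqq0$, tending to $0$ at infinity, which is both semismall and $G$-bounded, and for which $\lambda_E\leq\pi^2/4$ and $\lambda_0\geq R^2$.
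\item Let $N\geq2$. There is a bounded radial potential $W\gneqq0$ which is semismall and $G$-semibounded, but not $G$-bounded. In particular, $W$ is not small, and $E_+=\{0\}$.
\end{enumerate}
\end{theorem}

Lower bounds for $C_n$ will come from the positive solution $h(x):=\e^{x_1}$. Divide the inequality $G^{(n)}(x,y)\leq C_nG(x,y)$ by $G(0,y)$, and let $y=te_1$ with $t\to\infty$. Since $G(z,y)/G(0,y)\to h(z)$, Fatou's lemma gives
\begin{equation}\label{htest}
\cG_W^nh\leq C_n(W)\,h\qquad\text{in }\R^N.
\end{equation}

Upper bounds will come from the next lemma. Its case $n=1$ reflects the known fact that in $\R^3$ a bounded Newtonian potential gives bounded potentials for all Brownian bridges; see \cite{BDS} and the references there.

\begin{lemma}\label{lem-3d}
Let $N\geq4$ and $W(s,\xi)=w(\xi)\geq0$, and put
$$\cN f(\xi):=\int_{\R^3}\frac{w(\eta)f(\eta)}{4\pi|\xi-\eta|}\dd\eta.$$
Then for $x=(s,\xi)$ and $y=(s',\xi')$ we have $\cG_W^nh(x)=h(x)\,\cN^n\one(\xi)$, and
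\begin{equation}\label{iter}
G^{(n)}(x,y)\leq G(x,y)\sum_{i=0}^n\cN^i\one(\xi)\;\cN^{n-i}\one(\xi').
\end{equation}
\end{lemma}

\begin{proof}
Let $k_t$ be the heat kernel of $\R^{N-3}$, and let $\Gamma_r(t):=(4\pi t)^{-3/2}\e^{-r^2/4t}$. Then
$$G(x,y)=\int_0^\infty\e^{-t}k_t(s-s')\,\Gamma_{|\xi-\xi'|}(t)\dd t.$$
The first assertion follows from the identities $\int\e^{-t}k_t(s-s')\e^{s_1'}\dd s'=\e^{s_1}$ and $\int_0^\infty\Gamma_r\dd t=(4\pi r)^{-1}$.

Put $\xi_0:=\xi$, $\xi_{n+1}:=\xi'$ and $r_j:=|\xi_{j+1}-\xi_j|$. By the semigroup property of $k_t$,
$$G^{(n)}(x,y)=\int_0^\infty\e^{-t}k_t(s-s')\int_{(\R^3)^n}(\Gamma_{r_0}*\dots*\Gamma_{r_n})(t)\prod_{j=1}^nw(\xi_j)\dd\xi_j\dd t,$$
where $*$ is convolution in $t$. The Laplace transform of $\Gamma_r$ at $\mu>0$ is $\e^{-r\sqrt\mu}/(4\pi r)$. Hence, with $r:=r_0+\dots+r_n\geq|\xi-\xi'|$,
$$\Gamma_{r_0}*\dots*\Gamma_{r_n}=\frac{4\pi r}{\prod_j4\pi r_j}\,\Gamma_r\leq\Gamma_{|\xi-\xi'|}\sum_{i=0}^n\prod_{j\neq i}\frac1{4\pi r_j}.$$
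In the $i$-th term the variables $\xi_1,\dots,\xi_i$ are decoupled from $\xi_{i+1},\dots,\xi_n$. Integrating them gives $\cN^i\one(\xi)\,\cN^{n-i}\one(\xi')$.
\end{proof}

\begin{lemma}\label{lem-rad}
Let $N\geq2$. If $W$ is a potential with $0\leq W(x)\leq f(|x|)$ for some $f\in L^1(0,\infty)$, then $W$ is semismall and $G$-semibounded.
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $\nu:=N/2-1$, $u_-(r):=r^{-\nu}I_\nu(r)$ and $u_+(r):=r^{-\nu}K_\nu(r)$, where $I_\nu$ and $K_\nu$ are the modified Bessel functions. Then $G(0,z)$ is a constant multiple of $u_+(|z|)$. The integral of $G(\cdot,y)$ over the sphere $\{|z|=r\}$ equals
$$r^{N-1}u_-(\min\{r,|y|\})\,u_+(\max\{r,|y|\}).$$
Since $u_-/u_+$ is increasing, for every $r_0\geq0$ and $y\neq0$ we get
$$\int_{|z|>r_0}\frac{G(0,z)W(z)G(z,y)}{G(0,y)}\dd z\leq\int_{r_0}^\infty f(r)\,r^{N-1}u_-(r)u_+(r)\dd r.$$
The function $r^{N-1}u_-u_+=rI_\nu K_\nu$ is bounded on $(0,\infty)$, and the lemma follows.
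\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Let $\theta:=4/\pi^2$. Define $\varphi(\xi):=\psi(|\xi|/R)$, where $\psi(r)=r^{-1}\sin(\pi r/2)$ for $r\leq1$ and $\psi(r)=1/r$ for $r\geq1$. Then $\cN\varphi=\theta\varphi$. Moreover, $\varphi\leq\varphi(0)=\pi/2$ everywhere, and $\varphi\geq1$ on the support of $w$. Therefore
\begin{equation}\label{Nn}
\cN^n\one\leq\frac\pi2\,\theta^n\quad\text{in }\R^3,\qquad\cN^n\one(0)\geq\theta^n.
\end{equation}
By \eqref{htest} and Lemma~\ref{lem-3d},
$$\theta^n\leq C_n\leq\frac{\pi^2}4(n+1)\,\theta^n.$$
So $W$ is $G$-bounded, and $\lambda_E=1/\theta$ by Lemma~\ref{lem-rho}.

Separation of variables shows that $P-\lambda W\geq0$ in $\R^N$ if and only if $-\Delta+1-\lambda w\geq0$ in $\R^3$. For $\lambda=k^2+R^2$, the latter operator annihilates the positive $L^2$-function which equals $|\xi|^{-1}\sin(k|\xi|/R)$ for $|\xi|\leq R$ and a multiple of $|\xi|^{-1}\e^{-|\xi|}$ for $|\xi|\geq R$. Indeed, the derivatives match precisely when $k\cot k=-R$. Hence $\lambda_0=k^2+R^2$. This number depends continuously on $R$, and increases from $\pi^2/4$ to $\infty$.
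\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ss}]
(1) For $n\geq1$ let $R_n:=2^nR$, and put
$$W_n(s,\xi):=R_n^{-2}\one_{\{|s|<\ell_n,\ |\xi-q_n|<R_n\}},\qquad W:=\sum_{n\geq1}W_n.$$
The numbers $\ell_n$ and the points $q_n\in\R^3$ are chosen as follows. By Lemma~\ref{lem-3d}, \eqref{Nn} and monotone convergence, we can take $\ell_n$ so large that
\begin{equation}\label{tube}
\cG_{W_n}^nh(0,q_n)\geq\theta^n/2.
\end{equation}
The left side does not depend on $q_n$. We then choose $q_n$ with
$$|q_n|\geq\max\{\ell_n^2,\ 2^nR_n,\ 4|q_{n-1}|\},\qquad q_0:=0.$$

The balls $\{|\xi-q_n|<|q_n|/2\}$ are pairwise disjoint, so the $W_n$ do not overlap. Thus $W$ tends to $0$ at infinity, and $W\leq R^{-2}$. The latter bound gives $\lambda_0\geq R^2$. On the support of $W_n$ we have $|q_n|-R_n\leq|x|\leq|q_n|+2R_n$. Since $\sum3R_n\cdot R_n^{-2}<\infty$, Lemma~\ref{lem-rad} shows that $W$ is semismall.

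Next, $W\leq w(\xi):=\sum_nR_n^{-2}\one_{\{|\xi-q_n|<R_n\}}$. The Newtonian potential of the $n$-th term of $w$ is at most $\min\{1/2,\,R_n/(3|\xi-q_n|)\}$. For a given $\xi$, we have $|\xi-q_n|\geq|q_n|/2$ for all but at most one $n$. Hence $\cN\one\leq\frac12+\frac23\sum2^{-n}<2$, and $W$ is $G$-bounded by \eqref{iter} with $n=1$.

Finally, \eqref{htest} and \eqref{tube} give $C_n(W)\geq\theta^n/2$. By Lemma~\ref{lem-rho}, $\lambda_E\leq\pi^2/4$.

\medskip
(2) Let $A_r:=\{r<|x|<r+1\}$. For fixed $z$ we have $|re_2+z|-r\to z_2$ as $r\to\infty$. By Fatou's lemma,
\begin{align*}
\liminf_{r\to\infty}G(\one_{A_r}h)(re_2)&\geq\int_{\{0<z_2<1\}}G(0,z)\,\e^{z_1}\dd z\\
&=\int_0^\infty\!\!\int_0^1\frac{\e^{-z_2^2/4t}}{\sqrt{4\pi t}}\dd z_2\dd t=\infty.
\end{align*}
So we can choose radii with $r_{n+1}>r_n+1$ and $G(\one_{A_{r_n}}h)(r_ne_2)\geq n2^n$. Let $W:=\sum_n2^{-n}\one_{A_{r_n}}$. By Lemma~\ref{lem-rad}, $W$ is semismall and $G$-semibounded. However, $\cG_Wh(r_ne_2)\geq n$, whereas $h(r_ne_2)=1$. So $C_1(W)=\infty$ by \eqref{htest}. The remaining assertions follow from Proposition~\ref{known}(3) and~(5).
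\end{proof}

\section{Periodic operators and symmetric spaces}\label{sec-app}

We now combine Theorems~\ref{thm-fail} and~\ref{thm-pos} with known Green function estimates. For the two classes below, the hypotheses of these theorems turn out to be complementary.

\begin{corollary}\label{cor-per}
Let $N\geq2$, and let $P$ be a subcritical operator on $(\R^N,\mathrm{d}x)$ with smooth $\Z^N$-periodic coefficients, not necessarily symmetric. The following are equivalent:
\begin{enumerate}
\item $P$ has the full interval property;
\item $P$ satisfies {\rm(Q)};
\item $\lambda_0(P,\one,\R^N)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm-pos} shows that (2) implies (1). For the other implications we use the asymptotics of Murata and Tsuchida \cite{MT}.

If $\lambda_0(P,\one,\R^N)=0$, then subcriticality forces $N\geq3$ by \cite{Pinsky}. In this case \cite{MT} gives a vector $\zeta\in\R^N$ such that
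$$G(x,y)\asymp\e^{-\zeta\cdot(x-y)}|x-y|^{2-N}$$
for large $|x-y|$. By periodicity and the local behavior of $G$, this holds for all $x\neq y$. So (Q) holds with $h_1(x)=\e^{-\zeta\cdot x}$, $h_2(y)=\e^{\zeta\cdot y}$ and $d(x,y)=|x-y|^{N-2}$. Thus (3) implies (2).

If $\lambda_0(P,\one,\R^N)>0$, then by \cite{MT},
$$G(x,y)\asymp\e^{-\Phi(x-y)}|x-y|^{-(N-1)/2}\qquad|x-y|\geq1,$$
where $\Phi$ is the support function of a compact convex set with nonempty interior. Let $\tau$ be the translation by $e_1$. Then \eqref{decay} holds with $\alpha=(N-1)/2$ and $2\gamma=\Phi(e_1)+\Phi(-e_1)>0$. By Theorem~\ref{thm-fail}, (1) fails. Thus (1) implies (3).
\end{proof}

\begin{corollary}\label{cor-sym}
Let $M$ be a Riemannian symmetric space of noncompact type, and let $P=-\Delta-\mu$, where $\mu\leq\mu_0:=\lambda_0(-\Delta,\one,M)$. The following are equivalent:
\begin{enumerate}
\item $P$ has the full interval property;
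\item $P$ satisfies {\rm(Q)};
\item $M$ has rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
Again (2) implies (1). Let $\ell$ be the rank of $M$, and let $\nu\geq\ell$ be the number of positive indivisible roots. By Anker and Ji \cite[Theorem~4.2.2]{AJ}, $P$ is subcritical, and along a regular unit speed geodesic $c$ we have
$$G(c(0),c(t))\asymp\e^{-\gamma|t|}|t|^{-\alpha}\qquad|t|\geq1.$$
Here $\gamma>0$, while $\alpha=(\ell-1)/2$ if $\mu<\mu_0$, and $\alpha=\ell+\nu-2$ if $\mu=\mu_0$. If $\ell\geq2$, then $\alpha>0$, and Theorem~\ref{thm-fail} applies to the transvection along $c$. So (1) implies (3).

If $\ell=1$, then $\nu=1$ and $\alpha=0$, and $G$ depends only on $r=\dist(x,y)$. Hence $G(x,y)\asymp\e^{-\gamma r}/\delta(r)$, where
$$\delta(r):=\min\{1,r\}^{N-2}\quad(N\geq3),\qquad\delta(r):=\big(1+\log^+(1/r)\big)^{-1}\quad(N=2).$$
Fix $o\in M$, and put $h_1=h_2:=\e^{-\gamma\dist(o,\cdot)}$,
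$$D(x,y):=h_1(x)h_1(y)\,\e^{\gamma\dist(x,y)},\qquad d(x,y):=D(x,y)\,\delta(\dist(x,y)).$$
Then $G(x,y)\asymp h_1(x)h_2(y)/d(x,y)$, and it remains to check the quasi-triangle inequality for $d$.

Since $M$ is Gromov hyperbolic, $D(x,y)\leq C\max\{D(x,z),D(z,y)\}$. By symmetry, we may assume that $\dist(x,z)\leq\dist(z,y)$. If $\dist(x,z)\geq1$, then
$$d(x,y)\leq D(x,y)\leq C\max\{d(x,z),d(z,y)\}.$$
If $\dist(x,z)<1$, then $D(x,y)\leq\e^{2\gamma}D(z,y)$ and $\dist(x,y)\leq2\dist(z,y)$. As $\delta$ is nondecreasing and $\delta(2r)\leq C\delta(r)$, we get $d(x,y)\leq Cd(z,y)$. So (3) implies (2).
\end{proof}

\begin{remark}
Outside these two classes we do not claim that (Q) is necessary for the full interval property. Characterizing this property for an arbitrary subcritical operator remains open.
\end{remark}

\end{document}
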